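\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\Qb{{\overline{\mathbb Q}}}
\def\As{{\cal A}}
\def\Hs{{\cal H}}
\def\Js{{\cal J}}
\def\Ks{{\cal K}}
\def\Ms{{\cal M}}
\def\Ns{{\cal N}}
\def\Ps{{\cal P}}
\def\Rs{{\cal R}}
\def\Ts{{\cal T}}
\def\Ws{{\cal W}}
\def\Pid{{\Ps_+^{\uparrow}}}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
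\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Geometric Modular Action in Minkowski Space:\\
The Exact Condition for Poincar\'e Covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The condition of geometric modular action is known to yield a
continuous representation of the proper Poincar\'e group if the net of wedge
algebras is locally generated. We determine what is true without this
hypothesis. The representation always exists on the subspace which the local
observables create from the distinguished vector, and we give a necessary and
sufficient condition for it to exist on the whole Hilbert space. In the presence
of modular stability no assumption on local algebras is needed, and the
transitivity requirement can be dropped as well. Geometric modular action alone,
however, is not enough. We construct a net on a separable Hilbert space, with
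unique vacuum, positive energy and a mass gap, which complies with this
condition but admits no continuous action of the Poincar\'e group. Its modular
conjugations generate a non-split central extension of that group.
\end{abstract}

\section{Introduction}

How much of the spacetime symmetry of a quantum field theory is determined by
its observables and a single state? Bisognano and Wichmann \cite{BW} found that
in Wightman theories the modular objects of the vacuum and the wedge algebras
implement Poincar\'e transformations. The condition of geometric modular action
(CGMA) of \cite{BS1,BDFS} turns this observation into a criterion for selecting
vacuum states which presupposes no symmetry. Its data are a vector
$\Omega\in\Hs$ and a net $W\mapsto\Rs(W)$ of von Neumann algebras, indexed by
the set $\Ws$ of wedges in $\RR^4$. Its main requirement is that the modular
conjugations $J_W$ of the pairs $(\Rs(W),\Omega)$ permute these algebras. The
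full condition is given in Section 4.

Buchholz, Dreyer, Florig and Summers \cite{BDFS} showed that the CGMA entails
\begin{equation}\label{geo}
J_W\,\Rs(W_1)\,J_W=\Rs(\lambda_WW_1)\,,\qquad W,W_1\in\Ws\,,
\end{equation}
where $\lambda_W$ is the reflection about the edge of $W$. It follows that $J_W$
depends only on $\lambda_W$, so one may write $J(\lambda_W)=J_W$, and that
\begin{equation}\label{refl}
J(\lambda_1)J(\lambda_2)J(\lambda_1)=J(\lambda_1\lambda_2\lambda_1)\,.
\end{equation}
The group $\Js$ generated by the conjugations is a central extension of the
proper Poincar\'e group $\Ps_+$. To arrive at a covariant theory one needs to
know that this extension is trivial and that the resulting representation is
continuous.

Both facts were obtained in \cite{BDFS,F} from a continuity assumption on the
net. For the translations this assumption was removed in \cite{BFS}, where the
same was anticipated for the whole group. The strongest result we know of is due
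to Buchholz and Summers \cite[Thm.~4.1]{BS3}. It applies to \emph{locally
generated} nets. For these, $\Omega$ is cyclic for each of the algebras $\Rs(C)$
attached to a suitable family of smaller regions $C$, such as the double cones,
and each wedge algebra is generated by the $\Rs(C)$ with $C$ well inside the
wedge. Under the modular stability condition (CMS) they could dispense with the
second of these requirements, but not with the first \cite[Thm.~4.2]{BS3}. This
leaves the question whether such hypotheses are needed at all. We answer it in
three theorems.

Our first result is that the CGMA, with no further input, yields a continuous
representation of $\Ps_+$ on the subspace created from $\Omega$ by all local
observables together. So it suffices that $\Omega$ be cyclic for the global
algebra of local observables; neither the Reeh--Schlieder property of local
algebras nor additivity is needed. If the local observables are replaced by the
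lower limits of the wedge algebras, defined in Section 2, this sufficient
condition becomes necessary too.

The second result concerns stable states. The CGMA and the CMS by themselves
imply continuous Poincar\'e covariance, the spectrum condition and the
Bisognano--Wichmann property. Here even the transitivity assumption, which is
part of the CGMA, is superfluous.

The third result shows that the CGMA alone does not imply continuous
covariance, not even for an irreducible vacuum with a mass gap on a separable
Hilbert space. In our example the map $\lambda\mapsto J(\lambda)$ extends to no
representation of $\Ps_+$, continuous or not. Thus the cohomological
obstruction, which \cite{BS3} excludes for continuous reflection maps, does
occur under the CGMA.

The continuity proof rests on the positivity of $J_W$ on the real subspace
generated by the self-adjoint part of $\Rs(W)$. This is a form of reflection
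positivity, cf.\ \cite{NO}. That reflection positivity produces convexity, and
convexity continuity, is familiar from the theory of local symmetric semigroups
\cite{KL}. The example is built on the modular localization of Brunetti, Guido
and Longo \cite{BGL}. Tensoring a one-particle space with an additional
representation of the Lorentz group is a known way of violating the
Bisognano--Wichmann property, cf.\ \cite{Mo}, and the use of field embeddings
and derivations to produce discontinuous homomorphisms goes back at least to
Borel and Tits \cite{BT}. The main task here is to reconcile these devices with
the intersection properties which the CGMA demands of every pair of wedges.

In Section 2 we derive the continuity of modular conjugations from their
positivity. Section 3 contains the example, at the level of standard subspaces.
The three theorems are stated and proved in Section 4.

\section{Positivity and continuity of modular conjugations}

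Throughout this section $W\mapsto\Rs(W)$ is injective, $\Omega$ is cyclic and
separating for every $\Rs(W)$, and relation (\ref{geo}) holds. As in \cite{BS3},
$\Ws$ carries its topology as a homogeneous space of $\Pid$.

There is a homomorphism $\pi$ of $\Js$ onto $\Ps_+$ with central kernel such
that $\pi(J(\lambda))=\lambda$ and
\begin{equation}\label{pi}
X\Rs(W)X^{-1}=\Rs(\pi(X)W)\,,\qquad XJ_WX^{-1}=J_{\pi(X)W}\,,\qquad X\in\Js\,,
\end{equation}
cf.\ \cite[Prop.~2.2]{BDFS}. We call $X$ a \emph{lift} of $\pi(X)$. All lifts
fix $\Omega$, and those of elements of $\Pid$ are unitary. We shall use the
following result of Buchholz and Summers \cite[Prop.~2.8 and Sec.~4]{BS3}.

\begin{prop}\label{BS}
A strongly continuous map $\lambda\mapsto J(\lambda)$ from the reflections in
$\Ps_+$ to the antiunitary involutions of a Hilbert space which satisfies
(\ref{refl}) extends uniquely to a continuous (anti)unitary representation of
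$\Ps_+$.
\end{prop}

Let $\Hs_c$ be the set of all $\psi\in\Hs$ for which
$\lambda\mapsto J(\lambda)\psi$ is continuous. It is a closed subspace
containing $\Omega$, and by (\ref{refl}) it is invariant under $\Js$. Hence
there is a continuous representation $U_c$ of $\Ps_+$ on $\Hs_c$ such that
\begin{equation}\label{Uc}
X\psi=U_c(\pi(X))\,\psi\,,\qquad X\in\Js\,,\ \psi\in\Hs_c\,.
\end{equation}
Our aim is to show that $\Hs_c$ is large.

\subsection{Group theoretical preparations}

Let $\fp$ be the Lie algebra of $\Pid$. Given a reflection $\lambda$, let
$\fq\subset\fp$ be the eigenspace of $\Ad\lambda$ for the eigenvalue $-1$. For
the wedge $\{x_1>|x_0|\}$ it is spanned by the generators
$P_0,P_1,M_{02},M_{03},M_{12},M_{13}$. Their brackets supply the remaining
generators $P_2,P_3,M_{01},M_{23}$. Thus $\fp=\fq\oplus[\fq,\fq]$, and of course
$\fp=[\fp,\fp]$.

For $A,B\in\fp$ and small $s\neq0$, the curve
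$t\mapsto e^{sA}e^{tB}e^{-sA}e^{-tB}$ has the tangent vector $s[A,B]+O(s^2)$ at
$t=0$. The inverse function theorem therefore gives the following facts.
\begin{enumerate}
\item[(G1)] For any neighborhood $\Ns$ of $1$ in $\Pid$, the products of ten
commutators of elements of $\Ns$ form a neighborhood of $1$.
\item[(G2)] For any $\delta>0$, the products of $22=6+4\cdot4$ elements $e^Y$
with $Y\in\fq$, $|Y|<\delta$, form a neighborhood of $1$.
\end{enumerate}
The next lemma allows us to test continuity with conveniently chosen lifts,
although nothing is known as yet about the kernel of $\pi$.

\begin{lemma}\label{lift}
Let $\psi\in\Hs$. Suppose that for each $\varepsilon>0$ there is a neighborhood
of $1$ in $\Pid$ every element of which has a lift $X$ with
$\|X\psi-\psi\|<\varepsilon$. Then $\psi\in\Hs_c$.
\end{lemma}

\begin{proof}
Put $d(X)=\|X\psi-\psi\|$, so that $d(XY)\le d(X)+d(Y)$ and $d(X^{-1})=d(X)$.
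Fix a reflection $\lambda$ and $\varepsilon>0$. Choose a neighborhood $\Ns$ as
in the hypothesis; shrinking it, we may assume $\lambda\Ns\lambda=\Ns$.

Since $\ker\pi$ is central, the commutator of lifts of $a,b\in\Ns$ does not
depend on the choice of these lifts. So it has $d<4\varepsilon$. Its conjugate
by $J(\lambda)$ is the commutator of lifts of
$\lambda a\lambda,\lambda b\lambda\in\Ns$, and obeys the same bound. By (G1),
every $g$ near $1$ thus has a lift $X$ with $d(X)<40\varepsilon$ and
$d(J(\lambda)XJ(\lambda))<40\varepsilon$. Then (\ref{pi}) gives
\[
\|J(g\lambda g^{-1})\psi-J(\lambda)\psi\|
=d\big(J(\lambda)XJ(\lambda)X^{-1}\big)<80\,\varepsilon\,.
\]
Every reflection near $\lambda$ has the form $g\lambda g^{-1}$ with $g$ near
$1$, cf.\ \cite[Sec.~3]{BS3}, so the assertion follows.
\end{proof}

\subsection{Reflection positivity}

Let $K(W)$ be the closure of $\{A\Omega\mid A=A^*\in\Rs(W)\}$ and let $\Delta_W$
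be the modular operator of $(\Rs(W),\Omega)$. Since $J_W\eta=\Delta_W^{1/2}\eta$
for $\eta\in K(W)$, one has
\begin{equation}\label{pos}
\langle\eta,J_W\eta\rangle=\|\Delta_W^{1/4}\eta\|^2\ge0\,,\qquad\eta\in K(W)\,.
\end{equation}
This positivity implies continuity for individual vectors. No density assumption
is involved.

\begin{lemma}\label{key}
Let $\xi\in K(W)$ and suppose that $\dist(\xi,K(W_1))\to0$ as $W_1\to W$. Then
$\xi\in\Hs_c$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_W$ and $J=J_W$. For $Y\in\fq$ the element
$e^Y\lambda=e^{Y/2}\lambda e^{-Y/2}$ is a reflection, and
$V_Y\doteq J(e^Y\lambda)J$ is a lift of $e^Y$. Relation (\ref{refl}) yields
\begin{equation}\label{V}
JV_YJ=V_Y^{-1}=V_{-Y}\,,\qquad V_Y^2=V_{2Y}\,.
\end{equation}
Consider the bounded real quadratic form $q(\eta)=\re\langle\eta,J\eta\rangle$,
and put
\[
\xi_Y=V_{-Y}\xi\,,\qquad f(Y)=\re\langle\xi,V_YJ\xi\rangle\,.
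\]
By (\ref{V}) we have
$\re\langle\xi_Y,J\xi_{Y'}\rangle=\re\langle\xi,V_YV_{Y'}J\xi\rangle$, and hence
\begin{align}
q(\xi_Y-\xi)&=f(2Y)-2f(Y)+f(0)\,,\label{q1}\\
q(\xi_Y-\xi_{-Y})&=f(2Y)-2f(0)+f(-2Y)\,.\label{q2}
\end{align}
Now $\dist(\xi_Y,K(W))=\dist(\xi,K(e^YW))\to0$ as $Y\to0$. So by (\ref{pos})
both expressions have nonnegative lower limit.

The function $f$ is bounded; let $L=\limsup_{Y\to0}f(Y)$. From (\ref{q1}) we get
$2L\le L+f(0)$, that is, $L\le f(0)$. From (\ref{q2}) we then get
$\liminf_{Y\to0}f(Y)\ge2f(0)-L\ge f(0)$. Thus $f$ is continuous at $0$, and
$q(\xi_Y-\xi)\to0$.

Let $\eta_Y$ be the point of $K(W)$ nearest to $\xi_Y$. Then also
$q(\eta_Y-\xi)\to0$, which by (\ref{pos}) means
$\Delta_W^{1/4}(\eta_Y-\xi)\to0$. The vectors $\eta_Y$ are bounded and
$\Delta_W^{1/4}$ is self-adjoint with dense range, so $\eta_Y\to\xi$ weakly.
Hence $\xi_Y\to\xi$ weakly, and in norm because $\|\xi_Y\|=\|\xi\|$.

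We have shown that $V_Y\xi\to\xi$ as $Y\to0$. In view of (G2), Lemma \ref{lift}
applies to $\xi$.
\end{proof}

To pass from vectors to operators we use the lower limit of von Neumann
algebras, in the sense of Haagerup and Winsl{\o}w \cite{HW}.

\begin{definition}\label{def}
$\Rs_-(W)$ is the $*$-algebra of all $A\in\Rs(W)$ with the following property:
for every sequence $W_n\to W$ there is a bounded sequence $A_n\in\Rs(W_n)$
converging to $A$ in the strong-$*$ topology. The algebra generated by all
$\Rs_-(W)$, $W\in\Ws$, is denoted by $\As$.
\end{definition}

An operator which belongs to $\Rs(W)$ for all $W$ in a nonempty open subset of
$\Ws$ evidently lies in $\As$. So $\As$ contains every observable localized in a
double cone or a spacelike cone, and all the algebras $\Rs(C)$ of \cite{BS3}.

\begin{prop}\label{cont}
The subspace $\overline{\As\Omega}$ is invariant under $\Js$ and contained in
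$\Hs_c$.
\end{prop}

\begin{proof}
Invariance follows from $X\Rs_-(W)X^{-1}=\Rs_-(\pi(X)W)$. For the inclusion it
suffices to show that $A\Hs_c\subset\Hs_c$ for self-adjoint $A\in\Rs_-(W)$. The
approximating operators in Definition \ref{def} can then be chosen self-adjoint,
so $A\Omega\in\Hs_c$ by Lemma \ref{key}.

Let $g_n\to1$ in $\Pid$ and let $X_n$ be any lifts. By (\ref{Uc}), $X_n\to1$
strongly on $\Hs_c$. Choose a bounded sequence $A_n\in\Rs(g_n^{-1}W)$ converging
to $A$, and put $B_n=X_nA_nX_n^{-1}\in\Rs(W)$. Then
$B_n\Omega=X_nA_n\Omega\to A\Omega$. Since the $B_n$ are bounded and $\Omega$ is
cyclic for $\Rs(W)'$, it follows that $B_n\to A$ strongly. For $\psi\in\Hs_c$ we
conclude that
\[
X_nA\psi=X_n(A-A_n)\psi+B_nX_n\psi\longrightarrow A\psi\,.
\]
So $A\psi\in\Hs_c$ by Lemma \ref{lift}.
\end{proof}

\section{A discontinuous modular reflection map}

We now construct a net of standard subspaces whose modular conjugations act as
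in (\ref{geo}) but extend to no representation of $\Ps_+$. Recall that a closed
real subspace $H$ of a complex Hilbert space is cyclic if $H+iH$ is dense, and
standard if in addition $H\cap iH=\{0\}$. A standard subspace is determined by
its modular objects.

\subsection{Massive nets of standard subspaces}

Let $\Lambda_W(s)$ be the boosts preserving $W$, parametrized by rapidity and
future directed in $W$. If the edge of $W$ contains the origin, we denote by
$\ell_\pm$ future directed lightlike vectors with
$\Lambda_W(s)\ell_\pm=e^{\pm s}\ell_\pm$.

Given a continuous (anti)unitary representation $u$ of $\Ps_+$ with positive
energy, let $H_u(W)$ be the standard subspace with modular group
$u(\Lambda_W(-2\pi t))$ and modular conjugation $u(\lambda_W)$. We need three
facts from \cite{BGL}.
\begin{enumerate}
\item[(B1)] The net $H_u$ is isotonous and covariant under $u(\Ps_+)$, and
$H_u(W')$ is the symplectic complement of $H_u(W)$ \cite[Secs.~2, 3]{BGL}.
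\item[(B2)] Let $H$ be standard with modular objects $\Delta,J$. Let
$T(s)=e^{isP}$ satisfy $\Delta^{it}T(s)\Delta^{-it}=T(e^{\mp2\pi t}s)$ and
$JT(s)J=T(-s)$. If $\pm P\ge0$, then $T(s)H\subset H$ for $s\ge0$
\cite[Thm.~3.2]{BGL}.
\item[(B3)] If $u$ acts on a separable space and has its energy--momentum
spectrum in a mass shell $\Sigma_m$, $m>0$, then $H_u(W_1)\cap H_u(W_2)$ is
cyclic whenever $W_1\cap W_2\neq\emptyset$.
\end{enumerate}
As to (B3), the restriction of $u$ to $\Pid$ is a direct sum of irreducible
representations of mass $m$. For these the statement is the Reeh--Schlieder
property of free fields, and cyclicity can be checked summand by summand
\cite[Rem.~3.6, Lemma 4.3]{BGL}.

We fix $m>0$ and identify the proper orthochronous Lorentz group with
$G=PSL(2,\CC)$, with Lie algebra $\fg=\mathfrak{sl}(2,\CC)$. On
$\Ks_0=L^2(\Sigma_m)$ we have the scalar representation
$(u_0(g,x)\psi)(p)=e^{ip\cdot x}\psi(g^{-1}p)$, with the total inversion
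$-1\in\Ps_+$ acting by complex conjugation. Its net $H_0$ is that of the free
field: $H_0(W)$ is generated by the Fourier transforms $\hat f$, restricted to
$\Sigma_m$, of the real test functions supported in $W$ \cite{BW}.

The following property is part of the known fact that the free field satisfies
the CGMA, cf.\ \cite{TW} and \cite[Sec.~4]{BFS}. We include a proof for
completeness.

\begin{lemma}\label{disj}
If $\overline{W_1}\cap\overline{W_2}=\emptyset$, then
$H_0(W_1)\cap H_0(W_2)=\{0\}$. Moreover, $H_0(W_1)\subset H_0(W_2)$ only if
$W_1\subset W_2$.
\end{lemma}

\begin{proof}
For $\xi$ in the intersection, $\phi(f)=\im\langle\xi,\hat f\rangle$, $f$ real,
defines a distributional solution of the Klein--Gordon equation which vanishes
in $W_1'\cup W_2'$. There is an affine function $n$ with $n\ge a$ on $W_1$ and
$n\le-a$ on $W_2$, for some $a>0$. Being bounded below on a wedge, it has a
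lightlike or spacelike gradient.

Suppose that the gradient is a lightlike vector $\ell$. Let $f$ be real with
compact support in the slab $|n|<a$. The translates of $\supp f$ by $s\ell$ lie
in $W_1'\cup W_2'$ for large $|s|$. So the imaginary part of
\[
\langle\xi,u_0(1,s\ell)\hat f\rangle=\int e^{is\omega}\,d\mu(\omega)
\]
has compact support. The measure $\mu$ lives on one open half-line, where it
therefore has the restriction of an entire function as its density. Since $m>0$
and $\hat f$ decreases rapidly,
$|\mu|((-\varepsilon,\varepsilon))=O(\varepsilon^N)$ for all $N$. Hence $\mu=0$
and $\langle\xi,\hat f\rangle=0$. The Reeh--Schlieder property gives $\xi=0$.

If the gradient is spacelike, we may take $n=x_1$. Then
\[
W_1=\{x_1>a_1+|t_1|\}\,,\qquad W_2=\{x_1<-a_2-|t_2|\}\,,
\]
where $a_1,a_2>0$ and $t_1,t_2$ are affine functions of $y=(x_0,x_2,x_3)$ with
timelike gradients. If these gradients are parallel, $W_2$ is a translate of
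$W_1'$, and we can choose $n$ as in the first case. Otherwise we may assume
$t_1=t_2=0$ at $y=0$. On $\supp\phi$ one has
\begin{equation}\label{supp}
a_1-|t_1|\le x_1\le-a_2+|t_2|\,.
\end{equation}
If $\phi\ne0$, the Euclidean square $|y|^2$ thus attains a minimum on
$\supp\phi$, and this minimum is positive. At such a point its differential
belongs to the analytic wave front set of $\phi$. It is therefore lightlike, and
the whole corresponding lightlike line lies in $\supp\phi$
\cite[Secs.~8.5, 8.6]{Ho}. On this line $x_1$ is constant, while each of
$t_1,t_2$ has a zero. This contradicts (\ref{supp}). Hence $\phi=0$ and $\xi=0$.

Finally, if $W_1\not\subset W_2$, some double cone in $W_1$ lies in a translate
$W_3$ of $W_2'$ with $\overline{W_3}\cap\overline{W_2}=\emptyset$. Then
$H_0(W_1)\cap H_0(W_3)\ne\{0\}=H_0(W_2)\cap H_0(W_3)$.
\end{proof}

Let $\rho$ be a continuous unitary representation of $G$ on a separable Hilbert
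space $\Ms$ which commutes with an antiunitary involution $C$. Then
\begin{equation}\label{urho}
u_\rho(g,x)=u_0(g,x)\otimes\rho(g)\,,\qquad u_\rho(-1)=u_0(-1)\otimes C
\end{equation}
defines a representation of $\Ps_+$ to which (B3) applies. We denote its net by
$H_\rho$. The next lemma says that cyclicity of intersections survives certain
displacements in $\Ms$, however large they are.

\begin{lemma}\label{displ}
Let $v$ be a continuous unitary representation of the additive group $\fg$ on
$\Ms$ which commutes with $C$ and satisfies
$\rho(g)v(X)\rho(g)^{-1}=v(\Ad g\,X)$. If $W_1,W_2$ are intersecting wedges
whose edges contain the origin, then
$H_\rho(W_1)\cap(1\otimes v(X))H_\rho(W_2)$ is cyclic for every $X\in\fg$.
\end{lemma}

\begin{proof}
We write $v$ for $1\otimes v$. The translations and $v$ have a joint spectral
resolution, with variables $(p,F)\in\Sigma_m\times\fg^*$, where $\fg^*$ is the
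real dual. Transporting a rotation invariant norm from the rest frame, we obtain
norms $|\cdot|_p$ on $\fg$ with $|\Ad g\,X|_{gp}=|X|_p$, and dual norms on
$\fg^*$. Let $\Ks^R$ be the spectral subspace where $|F|_p\le R$. It is
invariant under $v$ and $u_\rho(\Ps_+)$; note that $u_\rho(-1)$ only changes the
sign of $F$. Let $H^R(W)\subset H_\rho(W)$ be the net of this subrepresentation.

Decompose $X=X_++X_0+X_-$ into components in the eigenspaces
$\fg_+,\fg_0,\fg_-$ of $\Ad\Lambda_{W_2}(s)$ with eigenvalues $e^s,1,e^{-s}$.
Conjugation by $u_\rho(\lambda_{W_2})$ fixes $v(X_0)$ and inverts $v(X_\pm)$. In
particular, $v(X_0)$ commutes with the modular objects of $H^R(W_2)$ and so
preserves this subspace.

The group generated by $\exp\fg_+$ and the boosts $\Lambda_{W_2}(s)$ acts
transitively on $\Sigma_m$, and each of its elements multiplies $X_+$ and
$\ell_+$ by the same factor. Hence $|X_+|_p$ is a constant multiple of
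$p\cdot\ell_+$. Likewise $|X_-|_p$ is a constant multiple of $p\cdot\ell_-$. So
there is an $N>0$ such that
\[
|F(X_\pm)|\le N\,p\cdot\ell_\pm\quad\mbox{whenever }|F|_p\le R\,.
\]
On $\Ks^R$ the groups $T_\pm(s)=u_\rho(1,\pm sN\ell_\pm)\,v(-sX_\pm)$ therefore
have a positive and a negative generator, respectively. They satisfy the
commutation relations in (B2), so $T_\pm(1)$ map $H^R(W_2)$ into itself. With
$a=N(\ell_+-\ell_-)$ this gives
\[
H^R(W_2+a)\subset v(X)H^R(W_2)\,.
\]
Since $W_1\cap W_2$ is a nonempty open cone, $W_1$ intersects $W_2+a$. By (B3),
$H^R(W_1)\cap H^R(W_2+a)$ is cyclic in $\Ks^R$. The union of the spaces $\Ks^R$
is dense, which completes the proof.
\end{proof}

\subsection{The twisted net}

Let $\Qb\subset\CC$ be the field of algebraic numbers. The axiom of choice
enters through the following lemma and the derivations introduced after it.

\begin{lemma}\label{sigma}
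There is a field embedding $\sigma:\CC\to\CC$ which fixes $\Qb$ pointwise and
maps no transcendental number to a real number.
\end{lemma}

\begin{proof}
Split a transcendence basis of $\RR$ over $\QQ$ into pairs $\{x_\nu,y_\nu\}$,
and put $z_\nu=x_\nu+iy_\nu$. The numbers $z_\nu$ and $\bar z_\nu$ together are
algebraically independent. So the algebraic closure $L\subset\CC$ of the field
generated by the $z_\nu$ meets its complex conjugate only in $\Qb$. In
particular, $L\cap\RR\subset\Qb$. Both $L$ and $\CC$ are algebraically closed
and have transcendence degree $2^{\aleph_0}$ over $\Qb$, so they are isomorphic
over $\Qb$.
\end{proof}

Pick algebraically independent numbers $s_1,s_2\in\sigma(\CC)$, and derivations
$\delta_1,\delta_2$ of the field $\CC$ with
\[
\delta_1s_1=s_1\,,\qquad\delta_2s_2=s_2\,,\qquad\delta_1s_2=\delta_2s_1=0\,.
\]
These exist because a derivation can be prescribed freely on a transcendence
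basis, and they vanish on $\Qb$. Letting $\sigma$ and $\delta_j$ act on matrix
entries, we obtain a homomorphism $\sigma:G\to G$ and a map
\[
c:G\to\fg\oplus\fg\,,\qquad
c(g)=\big(\delta_1(g)g^{-1},\,\delta_2(g)g^{-1}\big)\,,
\]
which satisfies $c(gh)=c(g)+\Ad g\,c(h)$.

On $\fg\oplus\fg$ we have the invariant real symplectic form
\[
\omega\big((X_1,X_2),(Y_1,Y_2)\big)=\re\,{\rm tr}\,(X_1Y_2-X_2Y_1)\,.
\]
Consider on $L^2(\fg)$ the corresponding Weyl operators $w(y)$ of the
Schr\"odinger representation, and the unitaries $\rho(g)$ induced by the adjoint
action. We pass to $\Ms=L^2(\fg)\oplus L^2(\fg)$ and replace each of these
operators $T$ by $T\oplus\bar T$, where $\bar Tf=\overline{T\bar f}$, keeping
the notation. They then commute with $C(f_1,f_2)=(\bar f_2,\bar f_1)$. With
$\zeta(\theta)=e^{i\theta}\oplus e^{-i\theta}$ one has
\begin{equation}\label{weyl}
w(y)w(y')=\zeta\big(\omega(y,y')/2\big)\,w(y+y')\,,\qquad
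\rho(g)w(y)\rho(g)^{-1}=w(\Ad g\,y)\,.
\end{equation}
We use the symbols $w$ and $\zeta$ also for the operators acting on the factor
$\Ms$ of a tensor product.

Let $u_1=u_\rho$ act on $\Ks_1=\Ks_0\otimes\Ms$, and let $H_1$ be its net. We
apply (\ref{urho}) once more, with $u_1|_G$ and $u_1(-1)$ in place of $\rho$ and
$C$. This gives a representation $u_2$ on $\Ks_2=\Ks_0\otimes\Ks_1$ with net
$H_2$. We twist it by setting
\begin{equation}\label{u}
u(g,x)=u_0(g,x)\otimes w(c(\sigma g))\,u_1(\sigma g,0)\,,\qquad(g,x)\in\Pid\,.
\end{equation}
By (\ref{weyl}), $u$ is a representation of $\Pid$ up to factors
$\zeta(\theta)$, which commute with $u$ and $u_2$. If $g$ has algebraic entries,
then $\sigma g=g$ and $c(g)=0$, so $u(g,x)=u_2(g,x)$. Moreover,
$\Theta=u_2(-1)$ satisfies $\Theta u(g,x)\Theta=u(g,-x)$.

A wedge whose edge contains the origin is determined by its two lightlike rays,
that is, by an ordered pair of distinct points of the Riemann sphere. Let $W_0$
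correspond to $(0,\infty)$. Its stabilizer in $\Pid$ consists of the pairs
$(a,e)$ with $a$ diagonal and $e$ in the edge. Its reflection is
$\lambda_{W_0}=-r$, where $r=\diag(i,-i)$. For diagonal $a$, the matrix
$\sigma a$ and both components of $c(\sigma a)$ are diagonal. Hence $u(a,e)$
commutes with the modular objects of $H_2(W_0)$, and so does $\zeta(\theta)$. We
can therefore define
\begin{equation}\label{H}
H(gW_0+x)\doteq u(g,x)\,H_2(W_0)\,.
\end{equation}
This net is covariant under $u$, and
\begin{equation}\label{alg}
H(gW_0+x)=H_2(gW_0+x)\quad\mbox{if $g$ has algebraic entries.}
\end{equation}
Comparable wedges are translates of each other, so $H$ is isotonous by (B1),
(\ref{alg}) and covariance.

Next we compute the action of the modular conjugations. There is a matrix $k$
with rational entries such that $kW_0=-W_0$. Thus
$\Theta H_2(W_0)=u(k,0)H_2(W_0)$, and (\ref{H}) gives $\Theta H(W)=H(-W)$ for
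all $W$. The modular conjugation of $H(W_0)$ is $\Theta u(r,0)$, so it maps
$H(W)$ onto $H(\lambda_{W_0}W)$. By covariance, the modular conjugation of every
$H(W)$ acts on the net as the reflection $\lambda_W$.

It remains to control the intersections. This is where the choice of $\sigma$
matters.

\begin{lemma}\label{inter}
If $W_1\cap W_2\neq\emptyset$, then $H(W_1)\cap H(W_2)$ is cyclic.
\end{lemma}

\begin{proof}
By covariance we may assume $W_1=W_0$ and $W_2=gW_0+x$, and we may still apply a
diagonal matrix. If $gW_0$ shares a lightlike ray with $W_0$, we can arrange
that both its points lie in $\{0,1,\infty\}$, and choose $g$ with algebraic
entries. Otherwise we can arrange that its points are $(1,z)$, and choose
\[
g=(z-1)^{-1/2}\begin{pmatrix}z&1\\1&1\end{pmatrix}.
\]
If the entries of $g$ are algebraic, the assertion follows from (\ref{alg}) and
(B3).

So let $z$ be transcendental, and put $z'=\sigma z$ and $g'=\sigma g$. The
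modular objects of $H_2(W_0)$ are the tensor products of those of $H_0(W_0)$ and
$H_1(W_0)$. Hence $H(W_1)\cap H(W_2)$ contains all vectors $\xi\otimes\eta$ with
\begin{equation}\label{two}
\xi\in H_0(W_1)\cap H_0(W_2)\,,\qquad
\eta\in H_1(W_0)\cap w(c(g'))H_1(g'W_0)\,.
\end{equation}
It suffices to show that both of these spaces are cyclic. For the first this is
(B3).

By Lemma \ref{sigma}, $z'$ is not real, so the points $0,\infty,1,z'$ do not lie
on a circle. The four corresponding lightlike vectors are then linearly
independent, and consequently $W_0\cap g'W_0\ne\emptyset$. The entries of $g'$
are algebraic over $\QQ(z')$, and a derivation on the algebraic closure of this
field is determined by its value at $z'$. Therefore
\[
c(g')=(\alpha X,\beta X)\quad\mbox{for some }X\in\fg\,,\qquad
\alpha=\delta_1z'\,,\quad\beta=\delta_2z'\,.
\]
The form $\omega$ vanishes on the invariant subspace
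$\{(\alpha Y,\beta Y)\mid Y\in\fg\}$. So $v(Y)=w(\alpha Y,\beta Y)$ satisfies
the hypotheses of Lemma \ref{displ}, and the second space in (\ref{two}) is
cyclic as well.
\end{proof}

Now put $\widehat H(W)=H_0(W)\oplus H(W)$, and let $j_W$ be its modular
conjugation. The first summand has been added so that Lemma \ref{disj} applies.
Products of an even number of conjugations $j_W$ have the form
$u_0(g,x)\oplus\zeta(\theta)u(g,x)$, and every $(g,x)\in\Pid$ occurs for some
$\theta$. Take the commuting diagonal matrices $a_1,a_2$ with
$\sigma a_j=\diag(s_j,s_j^{-1})$. With $h=\diag(1,-1)$ we have
$c(\sigma a_1)=(h,0)$ and $c(\sigma a_2)=(0,h)$. By (\ref{weyl}), the commutator
of two products lying over $a_1$ and $a_2$ is
\begin{equation}\label{comm}
1\oplus\zeta\big(\omega((h,0),(0,h))\big)=1\oplus\zeta(2)\neq1\,.
\end{equation}
Readers familiar with algebraic $K$-theory will recognize here the map
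$d\log\wedge\,d\log$, applied to a Steinberg symbol in $K_2(\CC)$, cf.\
\cite{Mi}. Collecting our results, we have proved the following.

\begin{prop}\label{example}
The standard subspaces $\widehat H(W)$ of the separable Hilbert space
$\Ks_0\oplus\Ks_2$ have these properties.
\begin{enumerate}
\item[(1)] $\widehat H(W_1)\subset\widehat H(W_2)$ if and only if
$W_1\subset W_2$.
\item[(2)] $\widehat H(W_1)\cap\widehat H(W_2)$ is cyclic if
$W_1\cap W_2\neq\emptyset$, and is not cyclic if
$\overline{W_1}\cap\overline{W_2}=\emptyset$.
\item[(3)] $j_W\widehat H(W_1)=\widehat H(\lambda_WW_1)$ for all
$W,W_1\in\Ws$.
\item[(4)] The products $j_{W+x}\,j_W$ generate the continuous representation
$u_0(1,x)\oplus u_2(1,x)$ of the translations, whose spectrum is $\Sigma_m$.
\item[(5)] The group generated by the $j_W$ contains two noncommuting elements
which act on the net as commuting Lorentz transformations.
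\end{enumerate}
\end{prop}

\section{Modular action, stability and covariance}

We now state the CGMA in the form used in \cite{BFS,BS3}. It consists of four
requirements on the net $W\mapsto\Rs(W)$ and the vector $\Omega$.
\begin{enumerate}
\item[(a)] The map $W\mapsto\Rs(W)$ is an order isomorphism onto its image.
\item[(b)] $\Omega$ is cyclic and separating for $\Rs(W_1)\cap\Rs(W_2)$ whenever
$W_1\cap W_2\neq\emptyset$, and it fails to be so whenever
$\overline{W_1}\cap\overline{W_2}=\emptyset$.
\item[(c)] Conjugation by any $J_W$ permutes the wedge algebras.
\item[(d)] The resulting action of $\Js$ on the wedge algebras is transitive.
\end{enumerate}
By \cite[Prop.~4.2.10]{BDFS} these conditions imply (\ref{geo}), so Section 2
applies. Recall that the algebra $\As$ of Definition \ref{def} contains all
local observables.

\begin{theorem}\label{main}
Let $W\mapsto\Rs(W)$ and $\Omega$ satisfy the CGMA. Then the restrictions of the
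conjugations $J(\lambda)$ to $\overline{\As\Omega}$ extend uniquely to a
continuous (anti)unitary representation of $\Ps_+$ on this subspace. Moreover,
the following statements are equivalent.
\begin{enumerate}
\item[(i)] $\Omega$ is cyclic for $\As$.
\item[(ii)] There is a continuous (anti)unitary representation $U$ of $\Ps_+$ on
$\Hs$ which fixes $\Omega$, acts covariantly on the net and satisfies
$U(\lambda_W)=J_W$ for all $W\in\Ws$.
\item[(iii)] Some continuous unitary representation of $\Pid$, not assumed to
fix $\Omega$, acts covariantly on the net.
\item[(iv)] $\Rs_-(W)=\Rs(W)$ for all $W\in\Ws$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{cont} and relation (\ref{Uc}).
If (i) holds, then $\Hs_c=\Hs$, and $U=U_c$ has the properties in (ii) by
(\ref{pi}) and (\ref{Uc}). Clearly (ii) implies (iii). Let $V$ be a
representation as in (iii), let $A\in\Rs(W)$ and let $W_n\to W$. Writing
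$W_n=g_nW$ with $g_n\to1$, we see that the operators
$V(g_n)AV(g_n)^{-1}\in\Rs(W_n)$ converge to $A$ in the strong-$*$ topology. This
proves (iv), and (iv) implies (i) because $\Omega$ is cyclic for $\Rs(W)$.
\end{proof}

In particular, (ii) holds as soon as $\Omega$ is cyclic for the algebra
generated by all double cone algebras, or by all spacelike cone algebras.
Theorem 4.1 of \cite{BS3} is a special case, since for a locally generated net
$\Omega$ is already cyclic for a single algebra $\Rs(C)\subset\As$.

We turn to the modular stability condition of \cite{BDFS}.
\begin{enumerate}
\item[(e)] $\Delta_W^{it}\in\Js$ for all $W\in\Ws$ and $t\in\RR$.
\end{enumerate}
Theorem 4.2 of \cite{BS3} assumes (a) to (e) and the cyclicity of $\Omega$ for
all algebras $\Rs(C)$. We shall remove the latter hypothesis as well as (d).
Without (d), Florig \cite{F} narrowed the group acting on the wedges down to at
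most five possibilities, as reported in \cite[Sec.~2]{BFS}; our argument does
not use this classification.

\begin{theorem}\label{stable}
Let $W\mapsto\Rs(W)$ and $\Omega$ satisfy (a), (b), (c) and (e). Then (d) holds,
and there is a representation $U$ as in Theorem \ref{main}\,(ii). For one choice
of the sign,
\[
{\rm sp}\,U\subset\pm\overline V_{\!+}\qquad\mbox{and}\qquad
\Delta_W^{it}=U(\Lambda_W(\mp2\pi t))\,,\quad W\in\Ws\,,\ t\in\RR\,.
\]
\end{theorem}

\begin{proof}
Conditions (a) to (c) alone yield a homomorphism $\pi$ from $\Js$ onto a
subgroup $\Ts$ of the full Poincar\'e group such that (\ref{pi}) holds; see
\cite[Thm.~4.1.15]{BDFS} and \cite[Sec.~2]{BFS}. Put $g_W=\pi(J_W)$. By
(\ref{pi}), $g_W$ commutes with the stabilizer of $W$ in $\Ts$. Also
$g_WW\neq W$, for otherwise $\Rs(W)$ would be abelian and could not have a
proper subalgebra with cyclic vector $\Omega$.

\smallskip\noindent\emph{Step 1: the modular groups contain boosts.}
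Given $W$, place the origin in its edge $E$ and write $\RR^4=E^\perp\oplus E$.
The transformation $b_t=\pi(\Delta_W^{it})$ stabilizes $W$ and is the square of
$b_{t/2}$. So it is the product of a boost $\Lambda_W(\kappa(t))$ and an
orientation preserving isometry of $E$, and the function $\kappa$ is additive.
One has
\[
\Delta_W^{it}\,\Rs(W+\ell_+)\,\Delta_W^{-it}=\Rs(W+e^{\kappa(t)}\ell_+)\,.
\]
If $\kappa$ vanished identically, $\Rs(W+\ell_+)$ would be a subalgebra of
$\Rs(W)$ which is invariant under the modular group and has $\Omega$ as a cyclic
vector. By Takesaki's theorem \cite{Ta} it would equal $\Rs(W)$, contrary to
(a). If $\kappa$ were not linear, there would be $t_n\to0$ with
$\kappa(t_n)\ge\log2$. In the limit we would get
$\Rs(W+\ell_+)\subset\Rs(W+2\ell_+)$, again contrary to (a). So
$\kappa(t)=\kappa_Wt$ with $\kappa_W\ne0$.

\smallskip\noindent\emph{Step 2: $g_W=\lambda_W$.}
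The involution $g_W$ commutes with $b_1$. It therefore preserves $E$ and each of
the lines $\RR\ell_\pm$, so it acts as $\pm1$ on $E^\perp$. The sign is negative
because $g_WW\neq W$. Thus $g_W$ is the product of $\lambda_W$ and an isometry
of the edge, and this holds for every wedge.

For $x\in E^\perp$, the element $(g_{W+x}g_W)^2$ acts on $E^\perp$ as the
translation by $4x$, and on $E$ as an orientation preserving isometry. Its
linear part commutes with that of $b_1$. The commutator of $b_1$ with this
element is hence a translation, with component $4(\Lambda_W(\kappa_W)-1)x$ in
$E^\perp$. So the group $T\subset\RR^4$ of all translations in $\Ts$ satisfies
$T+E=\RR^4$ for every two-dimensional spacelike subspace $E$. Every hyperplane
contains such a subspace, so $T$ spans $\RR^4$. Consequently there is a dense
set of subspaces $E$ which are spanned by elements of $T$.

Let the edge of $W$ be parallel to such an $E$. The translations in $T\cap E$
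stabilize $W$ and thus commute with $g_W$. So $g_W$ acts on the edge as a
translation, which is trivial because $g_W^2=1$. Hence $g_W=\lambda_W$ for all
these wedges. But then $g_{W+x}g_W$ is the translation by $2x$ for every
$x\in E^\perp$, so $E^\perp\subset T$. Varying $E$, we find $T=\RR^4$. The
argument just given now applies to every wedge. Thus $g_W=\lambda_W$ for all
$W$, so $\Ts=\Ps_+$ and (d) holds.

\smallskip\noindent\emph{Step 3: continuity.}
The lifts of the stabilizer of $W$ in $\Pid$ are unitary and preserve $\Rs(W)$
and $\Omega$, so they commute with $\Delta_W^{it}$. Therefore $b_t$ is central
in this stabilizer. The group of orientation preserving isometries of the plane
has trivial center, so
\[
\pi(\Delta_W^{it})=\Lambda_W(\kappa_Wt)\,.
\]
The generators of the groups $\Lambda_W$, $W\in\Ws$, span an ideal of $\fp$
which is not contained in the translations, so they span $\fp$. Choose wedges
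$W_1,\dots,W_{10}$ for which they form a basis. Then the products
$\Delta_{W_1}^{it_1}\cdots\Delta_{W_{10}}^{it_{10}}$ with small $t_j$ are lifts
of all elements in a neighborhood of $1$, and they tend strongly to $1$ as the
$t_j$ tend to $0$. By Lemma \ref{lift}, $\Hs_c=\Hs$. So $U=U_c$ is the required
representation, and $\Delta_W^{it}=U(\Lambda_W(\kappa_Wt))$ by (\ref{Uc}).

\smallskip\noindent\emph{Step 4: the spectrum.}
According to \cite[Props.~3.5, 3.6]{BFS}, conditions (a) to (e) imply that the
translations have a continuous representation by lifts in $\Js$, with spectrum
in $\overline V_{\!+}$ or in $-\overline V_{\!+}$. By (\ref{Uc}) it is the
restriction of $U$. Borchers' theorem \cite{Bo} then gives
$\Delta_W^{it}U(1,\ell_+)\Delta_W^{-it}=U(1,e^{\mp2\pi t}\ell_+)$ in the two
respective cases. Since $U$ is faithful, $\kappa_W=\mp2\pi$.
\end{proof}

Finally, we show that the equivalent conditions of Theorem \ref{main} do not
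follow from the CGMA.

\begin{theorem}\label{counter}
There are a net $W\mapsto\Rs(W)$ on a separable Hilbert space and a vector
$\Omega$ which satisfy the CGMA and have the following properties.
\begin{enumerate}
\item[(1)] The representation of the translations generated by the modular
conjugations has positive energy and a mass gap, and its only invariant vectors
are the multiples of $\Omega$.
\item[(2)] The central extension $\pi:\Js\to\Ps_+$ does not split. In
particular, $\lambda\mapsto J(\lambda)$ is not the restriction of any
homomorphism defined on $\Ps_+$, continuous or not.
\item[(3)] No continuous unitary representation of $\Pid$ acts covariantly on
the net.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Omega$ be the vacuum in the symmetric Fock space over $\Ks_0\oplus\Ks_2$.
Let $\Rs(W)$ be generated by the Weyl operators of the vectors in
$\widehat H(W)$. The passage from closed real subspaces to von Neumann algebras
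is an order isomorphism onto its image and preserves intersections. The vacuum
is cyclic, or cyclic and separating, for such an algebra exactly if the subspace
is cyclic, or standard. In the standard case the modular conjugation is obtained
by second quantization \cite{Ar,EO}.

Hence parts (1) to (3) of Proposition \ref{example} give conditions (a), (b) and
relation (\ref{geo}), which implies (c) and (d). Part (4) gives assertion (1).
By part (5), two commuting elements of $\Ps_+$ have noncommuting lifts, which is
impossible in a split central extension. A homomorphism extending
$\lambda\mapsto J(\lambda)$ would be a splitting, since the reflections generate
$\Ps_+$. This proves (2). Assertion (3) follows from (2) and the implication
(iii) $\Rightarrow$ (ii) of Theorem \ref{main}.
\end{proof}

The example also shows that continuity cannot be omitted from Proposition
\ref{BS}, and that modular stability cannot be replaced in Theorem \ref{stable}
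by the spectrum condition. We do not know whether (d) can be dropped from
Theorem \ref{main} as well.

The role of local observables in this approach to the vacuum is thereby
determined. Geometric modular action makes them covariant under a continuous
representation of the Poincar\'e group, however few of them there are. It does
not guarantee that they, or even the lower limits of the wedge algebras,
generate the whole Hilbert space from $\Omega$. Continuous covariance of the
wedge algebras fails precisely when the lower limits do not, and modular
stability rules this out.

\end{document}
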